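# Exact thermodynamical constraints on scalar field models with kinetic corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the generalised second law of thermodynamics (GSLT) for the Lagrangian $X-V+\gamma V(X/V)^n$, with the horizon entropy derived from the Unified First Law. Earlier work treated $n=2$ and $n=\frac12$ along numerical trajectories. We consider all $n\ge\frac12$ and $\gamma\ge0$. On the apparent horizon, the GSLT holds at all times for all initial data if and only if $n>2$ and $\gamma\ge\frac{2}{(n-1)(n-2)}\left(\frac{n-1}{2n}\right)^n$, whatever the positive potential. For the square correction we give explicit conditions under which it holds at all times, the radiation era included. On the event horizon, the GSLT makes an explicit function of state monotone, and this excludes a de Sitter future. If the law holds there from the matter era onward, then $\limsup w_{\rm eff}\ge w_c\simeq-0.559$ at late times. We show that this constant is optimal.

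## 1. Introduction

The link between gravity and thermodynamics goes back to the entropy and temperature of black holes [1]. Hayward's Unified First Law (UFL) extended it to dynamical horizons [2], and was later applied to cosmology [3]. Mitra, Saha and Chakraborty projected the UFL along the apparent and event horizons and obtained a modified entropy for each [4]. The GSLT requires that the sum of the horizon entropy and the entropy of the enclosed matter never decreases.

Chetry, Dutta and Khyllep applied this test to scalar fields with power-law kinetic corrections [5], whose background dynamics had been studied in Refs. [6, 7]. They integrated the square and square root models numerically for a hyperbolic sine potential. Their main conclusion was that the square model respects the GSLT on the apparent horizon except in the radiation era, while the square root model fails in the major eras. They regarded higher powers as nearly intractable, and left open the search for conclusions independent of initial conditions.

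For the area entropy on the apparent horizon, the GSLT is known to reduce to the instantaneous condition $w_{\rm eff}<\frac13$ [8, 9]. Duary, Dasgupta and Banerjee found thawing and freezing quintessence models that break it [8]. Recent work has tested the condition on observationally constrained models [10] and used the GSLT to restrict generalised entropies [11]. These studies do not determine which kinetic corrections preserve the condition along a whole solution. On the event horizon, failures of the GSLT are known for the usual entropy and temperature [12]. We are not aware of an optimal bound on the histories that comply.

In this work we obtain three main results.

1. We find all $n\ge\frac12$ and $\gamma\ge0$ for which every solution respects the GSLT on the apparent horizon.
2. For potentials of moderate slope, we show that $n=2$ is the smallest power for which an early kinetic era is compatible with the GSLT. An explicit condition then removes the radiation era exception of Ref. [5].
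3. On the event horizon, we derive an optimal, potential-independent bound on the late-time equation of state, and construct solutions that respect the GSLT on both horizons at all times.

Section 2 introduces the models and Sec. 3 simplifies the entropy rates. Section 4 contains the analysis, and Sec. 5 concludes. As in Ref. [5], we set $8\pi$ and Newton's constant to one. All decimal values come from explicit formulas, and no numerical integration is used.

## 2. Kinetic correction models and basic cosmological equations

We consider a spatially flat FRW universe with $H=\dot a/a>0$. A prime denotes $d/dN$, where $N=\ln a$. The scalar field Lagrangian is

$$
\mathcal L_\phi=Vf(B),\qquad f=B-1+\gamma B^n,\qquad B=\frac XV=\frac{\dot\phi^2}{2V},\tag{1}
$$

where $V(\phi)$ is positive and twice continuously differentiable. Unless stated otherwise, $n\ge\frac12$ and $\gamma\ge0$. The pressure and energy density are

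$$
p_\phi=Vf,\qquad \rho_\phi=Vg,\qquad g=2Bf_B-f=1+B+(2n-1)\gamma B^n,\tag{2}
$$

where $f_B=df/dB$. For $B>0$ we have $f_B\ge1$ and $g_B\ge1$. In particular $\rho_\phi+p_\phi=2VBf_B\ge0$. The function $f$ has a single zero $B_0>0$, and $w_\phi=f/g$ has the sign of $B-B_0$.

The matter consists of dust, $\rho_{\rm d}\propto a^{-3}$ with $\rho_{\rm d}>0$, and possibly radiation, $\rho_{\rm r}\propto a^{-4}$ with $\rho_{\rm r}\ge0$. Thus $\rho_{\rm m}=\rho_{\rm d}+\rho_{\rm r}$ and $p_{\rm m}=\rho_{\rm r}/3$. We write $\Omega_i=\rho_i/3H^2$ and define

$$
m=\frac{\rho_{\rm m}+p_{\rm m}}{2H^2},\qquad s=\frac{\rho_\phi+p_\phi}{2H^2},\qquad u=m+s=\frac32(1+w_{\rm eff}).\tag{3}
$$

Note that $m\ge\frac32\Omega_{\rm m}$, with equality for pure dust. The cosmological equations are

$$
3H^2=\rho_{\rm m}+\rho_\phi,\qquad H'=-uH,\qquad \rho_\phi'=-3(\rho_\phi+p_\phi).\tag{4}
$$

The last one is equivalent to the field equation wherever $\dot\phi\ne0$. We shall also use

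$$
\phi'^2=\frac{3\Omega_\phi(1+w_\phi)}{f_B}=\frac{6\Omega_\phi B}{g}\le6.\tag{5}
$$

## 3. Total entropy from the Unified First Law

The apparent horizon has radius $R_A=1/H$, so $\dot R_A=u$. Whenever we discuss the event horizon, we assume that the solution extends to $N\to\infty$ and that the radius $R_E$ is finite. Then

$$
x\equiv HR_E=\int_N^\infty\exp\left[-\int_N^{\tilde N}(1-u)\,d\hat N\right]d\tilde N.\tag{6}
$$

With $y=x-1=\dot R_E$, this gives

$$
x'=(1-u)x-1,\qquad y'=y-u(1+y).\tag{7}
$$

The homogeneous solution of Eq. (7) is proportional to $aH$, and only the particular solution (6) describes the event horizon. The same point has been stressed for holographic dark energy [13].

We adopt the prescription of Refs. [4, 5]. A horizon of radius $R$ has the extended Hawking temperature $T=H^2R(2-u)/4\pi$, and the two horizon entropies obey

$$
\dot S_A=\frac{R_A\dot R_A}{4}-\frac{HR_A^4}{8}(\rho_\phi+p_\phi),\qquad
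\dot S_E=\frac{R_E\dot R_E}{4}-\frac{R_A^2R_E(x+1)}{8(2-u)}(\rho_\phi+p_\phi).\tag{8}
$$

The enclosed matter is taken to be at the horizon temperature, so the Gibbs relation gives

$$
\dot S_{\rm m}=\frac{R(\rho_{\rm m}+p_{\rm m})}{4H^2(2-u)}(\dot R-HR).\tag{9}
$$

Adding these rates on the apparent horizon, we find

$$
H\dot S_{TA}=\frac{u-s}{4}+\frac{m(u-1)}{2(2-u)}=\frac{mu}{4(2-u)}.\tag{10}
$$

On the event horizon,

$$
H\dot S_{TE}=\frac{xy}{4}-\frac{sx(x+1)+2mx}{4(2-u)}=\frac{x\,G}{4(2-u)},\tag{11}
$$

where $G$ has three equivalent forms:

$$
\begin{aligned}
G&=y(2-m)-2m-2s(1+y)\\
&=(2+m-2u)\,x-(2+m)\\
&=2y'+my.
\end{aligned}\tag{12}
$$

We say that the GSLT holds at an instant if $T>0$ and the total entropy rate is non-negative. Hence it is equivalent to

$$
0\le u<2\quad\text{(apparent horizon)},\qquad u<2\ \text{ and }\ G\ge0\quad\text{(event horizon)}.\tag{13}
$$

Equations (10)–(13) do not depend on the form of $f$.

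One may instead define the temperature with $|2-u|$. A solution passing from $u>2$ to $u<2$ then still crosses zero temperature [14], where $\dot S_{TA}$ diverges. The two conventions therefore select the same regular histories among those containing an era with $w_{\rm eff}<\frac13$.

## 4. Thermodynamical analysis

### 4.1. GSLT on the apparent horizon

Since $m>0$ and $s\ge0$, condition (13) reduces to $w_{\rm eff}<\frac13$. Radiation does not contribute to the total $\rho-3p$, so by Eq. (2) the GSLT holds exactly when

$$
\rho_{\rm d}+\rho_\phi-3p_\phi=\rho_{\rm d}+2V\tau(B)>0,\qquad \tau(B)=2-B+(n-2)\gamma B^n.\tag{14}
$$

**Case I: Arbitrary potential and initial data**

At a given value of $\phi$, the quantities $B>0$ and $\rho_{\rm d}>0$ can be chosen freely as initial data. Thus (14) holds on every solution if and only if $\tau(B)\ge0$ for all $B>0$.

For $n\le2$ this fails, because $\tau(3)<0$. For $n>2$ it is equivalent to

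$$
(n-2)\gamma\ge\max_{B>0}\frac{B-2}{B^n},
$$

and the maximum is attained at $B=2n/(n-1)$. This proves the following.

**Result 1.** *Fix any positive potential. The GSLT holds on the apparent horizon at all times on every solution if and only if*

$$
n>2\qquad\text{and}\qquad\gamma\ge\gamma_n\equiv\frac{2}{(n-1)(n-2)}\left(\frac{n-1}{2n}\right)^n.\tag{15}
$$

For the cubic correction $\gamma_3=1/27$, and at this value $\tau=(B-3)^2(B+6)/27$. For the quartic correction $\gamma_4=27/4096$.

**Case II: Potentials of bounded slope**

When (15) fails, the outcome depends on the solution. Let $\gamma>0$, and let $V$ be defined on the real line with $|dV/d\phi|\le\lambda V$. We assume that

$$
\eta(B)\equiv\frac{\lambda}{\sqrt{3f_B}}\qquad\text{satisfies}\qquad\sup_{B\ge B_0}\eta<1.\tag{16}
$$

This is automatic if $\lambda^2<3$. In terms of $r=\rho_\phi/\rho_{\rm d}$, condition (14) reads

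$$
r\,(3w_\phi-1)<1.\tag{17}
$$

A solution with $B<B_0$ at all times satisfies (17) trivially. We therefore consider a solution with $B\ge B_0$ at some time.

Put $Z=\sqrt B\,f_B$. Then $d\ln Z=dg/(g+f)$, so $Z$ increases with $B$, and

$$
w_\phi\,d\ln Z=d\ln(g/Z).\tag{18}
$$

The conservation law in (4) becomes

$$
(\ln Z)'=-3-\frac{(\ln V)'}{1+w_\phi}.
$$

For $B\ge B_0$ we have $w_\phi\ge0$, and Eq. (5) bounds the modulus of the last term by $3\eta$. Hence

$$
3(1-\eta)\le-(\ln Z)'\le3(1+\eta)\qquad(B\ge B_0).\tag{19}
$$

In this region both $\phi'$ and $(\ln Z)'$ are bounded. The solution therefore extends back to $N\to-\infty$, where $B\to\infty$. Towards the future, $B$ reaches $B_0$ at a finite time $N_0$. It cannot return, because $B'<0$ at $B_0$. We call the interval $N\le N_0$ the *kinetic era*.

Since $(\ln r)'=-3w_\phi$, the value $r_0=r(N_0)$ is the minimum of $r$ over the whole solution. In the kinetic era, Eq. (19) gives $d\ln r/d\ln Z\le w_\phi/(1-\eta)$. Using (18), we obtain

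$$
r\le r_0\,I(B),\qquad I(B)=\exp\int_{B_0}^B\frac{d\ln(g/Z)}{1-\eta}.\tag{20}
$$

Define

$$
C=\sup_{B\ge B_0}\ \max\{3w_\phi-1,\,0\}\,I(B),\tag{21}
$$

which depends only on $n$, $\gamma$ and $\lambda$. If $Cr<1$ at any one instant, then $Cr_0<1$, and (17) holds at all times.

The behaviour at large $B$ separates three cases.

- For $n<2$, $w_\phi$ tends to $1$ if $n\le1$ and to $1/(2n-1)$ if $n>1$. Both limits exceed $\frac13$. Also $r\to\infty$ as $N\to-\infty$, so (17) fails at all early times.
- For $n>2$, we have $3w_\phi-1<0$ at large $B$. Hence $C$ is finite and (17) holds at early times.
- For $n=2$, we have $3w_\phi-1=2(B-2)/g=O(B^{-1})$ and $g/Z=O(B^{1/2})$. Since $\eta\le\frac13$ at large $B$, it follows that $I=O(B^{3/4})$. Hence $C$ is finite, and the left side of (17) tends to zero at early times.

For $n=2$ we can bound $C$ explicitly. Here $f_B(B_0)=1+2\gamma B_0=\sqrt{1+4\gamma}$. If $\lambda^2\le\frac34\sqrt{1+4\gamma}$, then $\eta\le\frac12$ throughout the kinetic era. As $g/Z=2\sqrt{B_0}$ at $B_0$, we get $I\le g^2/(4B_0Z^2)$. For $B\ge2$ this gives

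$$
(3w_\phi-1)I\le\frac{(B-2)(1+B+3\gamma B^2)}{2B_0B(1+2\gamma B)^2}\le\frac{B(1+3\gamma B)}{2B_0(1+2\gamma B)^2}\le\frac{3}{8\gamma B_0}.
$$

**Result 2.** *Assume $\gamma>0$ and (16). Solutions without a kinetic era always respect the GSLT on the apparent horizon. For solutions with a kinetic era, the following hold on that horizon.*

*(a) If $n<2$, the GSLT fails at all sufficiently early times.*

*(b) If $n\ge2$, any failure is confined to a bounded interval of $N$. There is no failure if $\rho_{\rm d}>C\rho_\phi$ at a single instant, where $C$ is the finite constant (21).*

*(c) If $n=2$ and $\lambda^2\le\frac34\sqrt{1+4\gamma}$, then*

$$
C\le\frac{3}{4\left(\sqrt{1+4\gamma}-1\right)}.\tag{22}
$$

Take the square model with $\gamma=1$, as in Ref. [5], and $\lambda\le1.29$. Then $C<0.61$. Every solution on which $\Omega_{\rm d}$ ever reaches $0.38$ thus respects the GSLT for its entire history. This includes the radiation era, whether it is driven by the field or by a true radiation fluid.

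The slope bound is needed only while $B\ge B_0$. For the potential $V_0\sinh^2(\phi/2)$ used in Ref. [5], it is met if $|\phi|\ge2.1$ at those times.

Equation (10) also shows that $H\dot S_{TA}\to9/8$ under dust domination, for every $f$. The failure of the square root model in the matter era, reported in Ref. [5], therefore does not follow from Eqs. (8) and (9). We note that the formula used there for that model contains the same pressure term with the two coefficients $\gamma$ and $\sqrt2\gamma$. For $\gamma>0$, that model fails only when $w_{\rm eff}\ge\frac13$, as it does in the kinetic era.

### 4.2. GSLT on the event horizon

The second form in (12) shows that $G\ge0$ requires $m+2s<2$. Any epoch with $s\ge1$ therefore violates the GSLT on this horizon. We now derive a restriction on the solutions that do comply. The form of $f$ plays no role in this subsection.

Let

$$
M=m(1+y)^2=\tfrac12(\rho_{\rm m}+p_{\rm m})R_E^2.
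$$

We have $(\ln R_E)'=y/(1+y)$, and $\rho_{\rm m}+p_{\rm m}$ decays at least as fast as $a^{-3}$. Therefore

$$
(\ln M)'\le-\frac{3+y}{1+y}<-1,\tag{23}
$$

and $M$ decreases to zero. For $y>0$ define

$$
F=\Phi(y)-M,\qquad\Phi(y)=y^2+8y+6\ln y.\tag{24}
$$

Since $d\Phi/dy=2(1+y)(3+y)/y$, the function $\Phi$ maps $(0,\infty)$ increasingly onto the real line. Equations (12) and (23) give

$$
F'\ge\frac{(1+y)(3+y)}{y}\,G,\tag{25}
$$

with equality for pure dust. For dust with $y>0$ and $u<2$, the GSLT is thus equivalent to $F'\ge0$.

Suppose that the GSLT holds for $N\ge N_2$, and that

$$
y(N_2)>0,\qquad F(N_2)\ge\Phi(y_*)\quad\text{for some }y_*>0.\tag{26}
$$

By the last form in (12), $y\exp(\frac12\int m\,dN)$ is non-decreasing, so $y$ stays positive. Then (25) gives $\Phi(y)=F+M>\Phi(y_*)$. Hence $x>1+y_*$ for all $N\ge N_2$.

On the other hand, if $u\le\bar u<1$ at all late times, Eq. (6) gives $x\le1/(1-\bar u)$ at those times. This forces $\bar u>y_*/(1+y_*)$. Condition (26) therefore implies

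$$
\limsup_{N\to\infty}w_{\rm eff}\ \ge\ w_*\equiv-\frac{3+y_*}{3(1+y_*)}\ >\ -1.\tag{27}
$$

It remains to establish (26) without knowing $R_E$, which depends on the whole future.

**Case I: Non-phantom fields**

Let $s\ge0$, and suppose that the GSLT holds for $N\ge N_1$. Then $m\le u<2$, and the first form in (12) gives

$$
y\ge\frac{2m}{2-m}>0,\qquad\text{equivalently}\qquad m\le\frac{2y}{2+y}.\tag{28}
$$

Choose $\mu$ with $0<\mu\le m(N_1)$, and put $b=2\mu/(2-\mu)$. By (28), $M(N_1)\ge\mu(1+b)^2$. Since $M$ decreases to zero, there is an $N_2\ge N_1$ at which

$$
M=\mu(1+b)^2=\frac{2b(1+b)^2}{2+b}.
$$

Equation (28) also gives $M\le2y(1+y)^2/(2+y)$, and the right side increases with $y$. Hence $y(N_2)\ge b$. So (26) holds with

$$
\Phi(y_*)=\Phi(b)-\mu(1+b)^2.\tag{29}
$$

Section 4.3 shows that, for dust, the following choice of $\mu$ cannot be improved.

**Result 3.** *Let $\rho_\phi+p_\phi\ge0$, and let the GSLT hold on the event horizon for all $N\ge N_1$. Then (27) holds, with $y_*$ given by (29) for*

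$$
\mu=\min\{m(N_1),\,m_c\},\qquad m_c=5-\sqrt{13}.
$$

*In particular, every such field with $w_{\rm eff}\to-1$ violates the GSLT on the event horizon at arbitrarily late times.*

Two values are of interest. If the GSLT is imposed from an epoch with $\Omega_{\rm m}=0.3$ onward, we may take $\mu=0.45$. Then $y_*\simeq0.524$ and $w_*\simeq-0.771$.

If it is imposed from an epoch with $\Omega_{\rm m}\ge0.93$ onward, then $\mu=m_c$ and $b=1+\sqrt{13}$. We denote the resulting constants by $y_c$ and $w_c$:

$$
\Phi(y_c)=6\ln(1+\sqrt{13})+7\sqrt{13}-11,\qquad y_c\simeq1.950,\qquad w_c\simeq-0.559.\tag{30}
$$

As a check, consider $\Lambda$CDM at late times. There $s=0$, and the bounded solution of (7) is $y=m/4+O(m^2)$. Thus $G=-\frac32m+O(m^2)<0$, in agreement with Result 3.

In contrast, Ref. [5] reported late-time compliance on a solution of the square model that approaches de Sitter space. There $HR_E$ was obtained by numerically integrating its evolution equation. Any positive admixture of the growing mode $aH$ eventually makes $G$ positive near de Sitter space, which may explain the difference.

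**Case II: Phantom behaviour allowed**

We now drop the condition $s\ge0$ and assume only that $\rho_\phi\ge0$ and that the matter is dust. This covers the square root model with either sign of $\gamma$.

By (23), $M\to\infty$ as $N\to-\infty$, so $M=147/2$ at some time $N_2$. Since $m=\frac32\Omega_{\rm d}\le\frac32$, we have $y(N_2)\ge6$. Therefore $F(N_2)\ge\Phi(6)-147/2$, and (26) applies.

**Result 4.** *Let the matter be dust and $\rho_\phi\ge0$. If the GSLT holds on the event horizon for all real $N$, then (27) holds with $\Phi(y_*)=6\ln6+\frac{21}{2}$, which gives $w_*\simeq-0.571$.*

### 4.3. GSLT on both horizons

We now construct compliant solutions, taking the matter to be dust.

**Case I: Solutions approaching the bound**

We first choose the expansion history and then reconstruct the potential, in the spirit of Ref. [15]. The history obeys

$$
y'=y-u(1+y),\qquad m'=m(2u-3),\qquad u=m+s,\tag{31}
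$$

with $s$ at our disposal. Put

$$
K=y(2-m)-2m,\qquad s_0=\frac{K}{2(1+y)},
$$

so that $G=2(1+y)(s_0-s)$. Differentiating $K$ gives

$$
K'=\frac{2-m^2}{2-m}K+\frac{m(m^2-10m+12)}{2-m}-s\big[(2-m)(1+y)+2m(2+y)\big].\tag{32}
$$

The middle term is positive for $0<m<m_c$ and negative for $m_c<m<2$. This is the origin of the constant $m_c$.

Start at $N=0$ with $m=\mu\le m_c$ and $y=b+\varepsilon$. For small $\varepsilon>0$ we have $K>0$ and $m+s_0<\frac32$ there.

*The future.* For $N\ge0$ choose $s=s_0$. Then $G=0$, and

$$
y'=-\tfrac12my,\qquad u=\frac{y(2+m)}{2(1+y)}.
$$

As long as $u<\frac32$, both $y$ and $m$ decrease, and hence so does $u$. Thus $u\le u(0)<\frac32$ forever and $m\to0$. With $s=s_0$, Eq. (32) is linear in $K$ with a non-negative source. So $K$ and $s$ remain positive.

By the equality case of (25), $F$ is constant. Therefore $y\to y_\infty$ with $\Phi(y_\infty)=F(0)$, and $u\to y_\infty/(1+y_\infty)<1$. As $\varepsilon\to0$, $y_\infty$ tends to the value $y_*$ in (29).

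*The past.* When $\mu=m_c$, we continue the history to $N<0$ with

$$
s=s_0\left[\zeta+(1-\zeta)\left(\tfrac32-m\right)\right].
$$

Here $\zeta(N)\in[0,1]$ is smooth, equal to $1$ for $N\ge0$ and to $0$ for $N\le-\ell$. For small enough $\ell>0$, continuity gives $K>0$ and $u<\frac32$ on $[-\ell,0]$. Hence $m_c\le m<\frac32$ there.

For $N\le-\ell$ we have

$$
m'=-m(3-2m)(1-s_0).
$$

As long as $K>0$ and $m_c\le m<\frac32$, we have $0<s_0<\frac12$, and Eq. (32) gives $K'\le K$. Towards the past, $m$ therefore increases without reaching $\frac32$, and $K(N)\ge K(-\ell)e^{N+\ell}>0$. Also, $y$ grows at most exponentially.

These inequalities thus persist for all $N<0$, and $m\to\frac32$ as $N\to-\infty$. On the whole history $0<s\le s_0$ and $0<u<\frac32$, so both conditions (13) hold.

*The potential.* Set

$$
\rho_{\rm d}=e^{-3N},\qquad H^2=\frac{\rho_{\rm d}}{2m},\qquad\rho_\phi=(3-2m)H^2,\qquad p_\phi=(2u-3)H^2.
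$$

These satisfy (4), with $\rho_\phi>0$ and $-1<w_\phi<0$. On $(0,B_0)$ the function $f/g$ has derivative $(f_Bg-fg_B)/g^2>0$ and range $(-1,0)$. Inverting it gives a smooth $B(N)>0$.

Now put $V=\rho_\phi/g$ and $\phi'=\sqrt{2BV}/H>0$. This defines a smooth positive $V(\phi)$ on the interval traversed by the field, and the field equation holds.

Finally, $1+y$ and the integral (6) both solve (7) and are bounded at late times. Their difference is a multiple of $aH$, which diverges. Hence they coincide, and $1+y$ is the true $HR_E$.

**Result 5.** *For every $n\ge\frac12$ and $\gamma\ge0$, the bound of Result 3 is optimal for dust. Moreover, for every $\delta>0$ there are a smooth potential and a solution that begins in dust domination, respects the GSLT on both horizons at all times, and has $\lim_{N\to\infty}w_{\rm eff}<w_c+\delta$.*

**Case II: The hyperbolic sine potential**

The family of potentials used in Ref. [5] admits exact solutions whose threshold can be found in closed form. Take $B$ constant, with $w_\phi=-c$ and $\frac13<c<1$. Then $r\propto e^{3cN}$, and Eq. (5) integrates to $\sqrt r=\sinh k\phi$. The potential is

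$$
V=V_0\sinh^{-\alpha}(k\phi),\qquad\alpha=\frac{2(1-c)}{c},\qquad k=\frac c2\sqrt{\frac{3f_B}{1-c}}.\tag{33}
$$

For $\gamma=0$ these are the known solutions of Ref. [16].

Here $0<m<\frac32$ and $u=\frac32(1-c)+cm<\frac32$, so the GSLT holds on the apparent horizon. The quantity

$$
A=2+m-2u=3c-1+(1-2c)m
$$

is positive, since it is linear in $m$ and positive at both endpoints. By (12), $G/A=x-(2+m)/A$. Equations (7) and (31) then give

$$
\left(\frac{G}{A\,aH}\right)'=-\frac{m\,Q}{A^2\,aH},\qquad Q=uA-(7c-3)(3-2u).
$$

At late times $G/A$ is bounded and $aH\to\infty$. Hence

$$
G=A\,aH\int_N^\infty\frac{m\,Q}{A^2\,aH}\,d\tilde N,\qquad Q\big|_{m=0}=-\tfrac32\left(17c^2-10c+1\right).\tag{34}
$$

The roots of the quadratic are $(5\pm2\sqrt2)/17$. The smaller lies below $\frac13$, and we call the larger one $c_*$.

If $c>c_*$, then $Q<0$ for small $m$, so $G<0$ at all late times.

If $\frac13<c\le c_*$, then $Q|_{m=0}\ge0$. Since $c_*<\frac12$, the product $uA$ is positive and increasing in $m$, while $3-2u$ is positive and decreasing. For $7c\le3$ this gives $Q>0$ directly. For $7c>3$ it shows that $Q$ is strictly increasing, so again $Q>0$ for $m>0$. Thus $G>0$ at all times.

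**Result 6.** *The accelerating solutions (33) respect the GSLT on both horizons at all times if and only if*

$$
-\frac{5+2\sqrt2}{17}\le w_\phi<-\frac13.
$$

The lower limit is about $-0.46$, which lies above $w_c$ as Result 3 requires.

## 5. Conclusion

We have obtained analytic criteria for the GSLT across the family of power-law kinetic corrections. On the apparent horizon, the models with $n>2$ and $\gamma\ge\gamma_n$ are exactly those that comply for all initial data. For potentials of moderate slope, the square correction is the critical case. Every lower power fails in the kinetic era, while the square model complies at all times if dust becomes sufficiently important at one instant. Results 1 and 2 also hold for the area entropy used in Refs. [8–10], since the criterion there is again $w_{\rm eff}<\frac13$. A cubic correction with $\gamma\ge1/27$ therefore removes the violation found for quintessence in Ref. [8].

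On the event horizon, the GSLT rules out a de Sitter future for any non-phantom field accompanied by matter. If imposed from the matter era onward, it requires $\limsup w_{\rm eff}\ge w_c\simeq-0.559$, and this constant cannot be improved. The bounds of Results 3 and 4 persist if the matter is colder than the horizon, because the matter term in Eq. (11) is then more negative.

These bounds concern the entropy (8). The horizon area itself does not decrease when the null energy condition holds [17]. Since even $\Lambda$CDM fails the test, evidence for a de Sitter future would count against using this prescription on the event horizon. Our analysis is restricted to the background dynamics, and a treatment with an independently evolving matter temperature remains open.
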